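\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\spinc}{spin$^c$ }

\begin{document}

\title{Null-homologous exotic surfaces of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite families of smoothly inequivalent, topologically unknotted surfaces of arbitrarily large genus in a fixed closed 4-manifold. Every odd genus occurs in the K3 surface and in $\CP\#2\CPb$. Every genus occurs in any closed simply connected 4-manifold after a number of stabilizations that does not depend on the genus.
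\end{abstract}
\maketitle

\section{Introduction}

A closed oriented surface in a 4-manifold is unknotted if it bounds a handlebody. This can be asked in the smooth or in the topological category, and the answers can differ. By an \emph{exotic family of genus $g$} in $X$ we mean an infinite set of smoothly embedded genus $g$ surfaces, all topologically isotopic to the unknotted surface, no two of which are related by a diffeomorphism of $X$.

Hoffman and Sunukjian \cite{HS} found an exotic family of tori in any $X$ that has $b_2\geq|\sigma|+6$, a non-trivial Seiberg--Witten invariant, and a square-zero torus with simply connected complement. We remove the restriction to genus one. Recall that the \emph{Gompf nucleus} is a regular neighborhood of a cusp fiber and a section in an elliptic K3 surface.

\begin{theorem}\label{t:main}
Let $X$ be either
\begin{enumerate}
\item[(a)] a closed simply connected 4-manifold with $b^+>1$ and non-trivial Seiberg--Witten invariant which contains a Gompf nucleus, or
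\item[(b)] $\CP\#2\CPb$.
\end{enumerate}
Then $X$ contains an exotic family of every odd genus $g\geq3$. More generally, for $g,j,l\geq0$ the manifold $X\#j(S^2\times S^2)\#l\CPb$ contains an exotic family of genus $g$ whenever $g+j$ is odd, provided in case (a) that $g+j\geq3$.
\end{theorem}

\begin{theorem}\label{t:stable}
Let $X$ be any closed simply connected smooth 4-manifold. For all sufficiently large $k$, the manifold $X\#k(S^2\times S^2)$ contains an exotic family of every genus $g\geq1$. If $b^+(X)+k\equiv2$ or $3\pmod4$, it also contains one of genus $0$.
\end{theorem}

The closest earlier work, after \cite{HS}, is that of Torres \cite{To}. He obtained exotic families of spheres in $X\#S^2\times S^2$, for symplectic $X$ containing a suitable torus, and drew further spheres and tori from constructions of small exotic 4-manifolds. Our results in genus $0$ and $1$ overlap with his. We know of no earlier topologically unknotted, smoothly knotted orientable surface of genus at least two in a closed 4-manifold. Adding trivial handles does not produce one from the tori of \cite{HS}, since a single handle unknots them \cite{BS2}. Exotic surfaces of higher genus were known in non-zero homology classes \cite{FSsurf} and in the 4-ball \cite{JMZ,Ha}. A recent preprint \cite{OAI} announces a smoothly knotted 2-sphere with infinite cyclic knot group. We know it only through citations, and do not use it.

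A nucleus is more than \cite{HS} assumes, but every simply connected elliptic surface with $b^+>1$ contains one \cite{GM}. Together with \cite{HS}, case (a) therefore gives every odd genus in these surfaces. Case (b) gives every genus $g\equiv m\pmod2$ in $m\CP\#n\CPb$ for $1\leq m<n$.

The proof starts from a closed 4-manifold $Z$ with $\pi_1(Z)=\Z$ and non-trivial Seiberg--Witten invariant. Inside $Z$ we find $g$ tori that share a circle. Their neighborhood is $S^1\times H$ for a handlebody $H$, and we replace it by $D^2\times\partial H$. We show that the result is the given smooth manifold $X$, and the surface is $0\times\partial H$. Gauge theory on the closed manifolds that contain the exterior then tells the surfaces apart. Their topological type comes from the following two results. Put $\Lambda=\Z[t^{\pm1}]$.

\begin{theorem}[Conway--Powell {\cite[Theorem 1.4]{CP}}]\label{t:CP}
Let two closed surfaces of the same genus in a closed simply connected 4-manifold $X$ have exteriors with fundamental group $\Z$. If there is an isometry between the $\Lambda$-valued intersection forms of the exteriors that induces the identity on $H_2(X)$, then the surfaces are topologically isotopic.
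\end{theorem}

\begin{theorem}[Hambleton--Teichner {\cite[Corollary 3]{HT}}]\label{t:HT}
If $Z$ is a closed oriented 4-manifold with $\pi_1(Z)=\Z$ and $b_2\geq|\sigma|+6$, then its $\Lambda$-valued intersection form is extended from $\Z$.
\end{theorem}

Several ideas below are borrowed. The symplectic manifolds behind case (b) follow the exotic $\CP\#2\CPb$ of Akhmedov and Park \cite{AP}, and the group calculation is in the manner of \cite{AP,BK}. Fintushel and Stern \cite{FSpin} undid such constructions to find null-homologous tori in standard rational surfaces, and in \cite{FSlag} they distinguished tori by the growth of Seiberg--Witten invariants under surgery. Lemma \ref{l:exchange} is a form of a trick of Moishezon; see \cite{Go,BS1}. Theorem \ref{t:HT} was first applied to surfaces by Sunukjian \cite{Su}.

One would like exotic families of every genus in every closed simply connected 4-manifold, and we do not prove this. Our manifold $Z$ has $b^+-b_1=b^+(X)+g-1$, which must be odd for its Seiberg--Witten invariant to be non-zero. This explains the parity in Theorem \ref{t:main}. Theorem \ref{t:stable} escapes it by using connected sums.

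\begin{question}
Does the K3 surface contain an exotic family of genus two? Do $S^2\times S^2$ and $S^4$ contain exotic families of large genus?
\end{question}

\section{Constructing the surfaces}\label{s:constructing}

Let $H$ be a 3-dimensional handlebody of genus $g$, and let $W=S^1\times H$ be embedded in a 4-manifold $Z$. \emph{Round surgery} on $W$ produces
\[
Z_W=E\cup(D^2\times\partial H),\qquad E=Z\setminus\operatorname{int}W.
\]
The surface $\Sigma=0\times\partial H\subset Z_W$ has genus $g$ and exterior $E$. If $\pi_1(E)\cong\Z$ is generated by the $S^1$ factor, then $Z_W$ is simply connected and $\Sigma$ is null-homologous. For $g=0$, round surgery is surgery on a loop.

Let $T$ be a framed torus with meridian $\mu$, and $\lambda$ an essential simple closed curve on $T$. For $n\in\Z$, \emph{$n$-surgery on $T$ along $\lambda$} reglues $\nu T$ so that $\lambda+n\mu$ bounds a disc. We call such surgeries \emph{integral}. Our tori will be products of curves, with the product framing. If $T$ is Lagrangian and $n=\pm1$, this is a Luttinger surgery, and the result is symplectic \cite{ADK}.

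Suppose that $H$ is obtained from a handlebody $H_0$ by attaching 1-handles with cores $e_1,\dots,e_r$, and put $W_0=S^1\times H_0$. In $Z_{W_0}$ the annuli $S^1\times e_i$ are capped off to disjoint spheres $S_i$ of square zero. Surgery on these spheres gives $Z_W$, because the product of $D^2$ with a 1-handle of $H$ is a 5-dimensional 3-handle attached along $S_i$.

\begin{lemma}\label{l:exchange}
Let $T_1,\dots,T_r\subset Z\setminus W_0$ be disjoint framed tori, where $T_i$ meets $S^1\times e_i$ transversely in one point and misses the other annuli. Let $Z'$ be the result of an integral surgery on each $T_i$ along a curve $\lambda_i\subset T_i\setminus W$. Then $Z'_{W_0}$ is diffeomorphic to the result of surgering $Z_W$ along the loops $\lambda_i$, with some framings. The diffeomorphism is the identity away from $W$ and the $T_i$.
\end{lemma}

\begin{proof}
An integral torus surgery is the product of a circle with an integral Dehn surgery. Cutting the circle into two arcs splits its trace into a 2-handle and a 3-handle. The 2-handle is attached along $\lambda_i$, and the 3-handle along the sphere $S_i'$ obtained by compressing $T_i$ along $\lambda_i$.

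Let $M$ be $Z_{W_0}$ surgered along the $\lambda_i$. In $M$ the square-zero spheres $S_i$ and $S_i'$ meet once, so they have a punctured $S^2\times S^2$ as a neighborhood. Surgery on either sphere replaces this neighborhood by a ball. Surgery on all the $S_i'$ gives $Z'_{W_0}$, and surgery on all the $S_i$ gives $Z_W$ surgered along the $\lambda_i$.
\end{proof}

Let $T_0$ be a punctured torus, with simple closed curves $u,v$ that meet once. If $F$ is a framed surface in a 4-manifold, \emph{adding a handle along $F$} means replacing $F\times D^2$ by $F\times T_0$. This is the fiber sum with $F\times T^2$. For a wedge of $g$ circles $\Gamma\subset F$ we put
\[
W(\Gamma)=\nu\Gamma\times\nu v\subset F\times T_0 .
\]
This is $S^1\times H$ with $S^1=v$ and $H=\nu\Gamma\times I$ of genus $g$.

Let $\Gamma_F=\gamma_1\vee\dots\vee\gamma_{2h}\subset F$ be a wedge whose complement is a disc. Let $\gamma_i^*$ be a simple closed curve that crosses $\gamma_i$ once and misses the rest of $\Gamma_F$.

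\begin{lemma}\label{l:remove}
The following hold relative to the boundary of $F\times T_0$.
\begin{enumerate}
\item[(a)] Round surgery on $W(\Gamma_F)$, together with surgery on a loop $\pt\times u$ with either framing, turns $F\times T_0$ into $F\times D^2$.
\item[(b)] Let $\Gamma\subset\Gamma_F$ be a subwedge, possibly a point. For each $\gamma_i\not\subset\Gamma$ do an integral surgery on the product of $\gamma_i^*$ with a parallel copy of $u$, these tori being disjoint. Suppose that one surgery is along the copy of $u$ and the others are along the $\gamma_i^*$. Then round surgery on $W(\Gamma)$ yields $F\times D^2$ surgered along these other loops $\gamma_i^*\times\pt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over $\nu\Gamma_F$ the round surgery compresses each fiber $T_0$ along $v$, giving $\nu\Gamma_F\times D^2$. The rest of the manifold has boundary $S^3$. It consists of $D^2\times T_0$, a 2-handle that cancels the 1-handle $v$, and a 3-handle. So it is a punctured $S^1\times S^3$, whose fundamental group is generated by $u$. Surgery on $u$ makes it a ball, and every diffeomorphism of $S^3$ extends over the ball.

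(b) Apply Lemma \ref{l:exchange} to $W(\Gamma)\subset W(\Gamma_F)$. Push the loops $\gamma_i^*\times\pt$ into a collar of the boundary, along paths in $T_0\setminus\nu v$, and apply (a).
\end{proof}

We compute fundamental groups as follows. Let $E$ be obtained from a closed manifold $Z_*$ by deleting $W$ and doing integral surgeries on some tori. A \emph{meridian} is a meridian of one of these tori, or the boundary of a cocore disc in $\pt\times H$. A torus that meets the surgery tori and $W$ in just one normal disc or cocore disc is a \emph{dual torus}. It expresses the corresponding meridian as a commutator. This gives the first of the following facts, and van Kampen's theorem gives the second.
\begin{enumerate}
\item[(F1)] If a dual torus contains a non-separating simple closed curve that is null-homotopic in $E$, then the meridian is null-homotopic in $E$. For a surgery torus, so is the surgery curve.
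\item[(F2)] If all meridians are null-homotopic in $E$, then $\pi_1(E)$ is the quotient of $\pi_1(Z_*)$ by the surgery curves.
\end{enumerate}

The next lemma determines the topological isotopy class of $\Sigma$.

\begin{lemma}\label{l:top}
Let $Z$ be closed, let $\pi_1(E)\cong\Z$ be generated by the $S^1$ factor, and put $X=Z_W$. Suppose that for each 1-handle of $H$ there is a square-zero torus $R_i^*\subset Z$ that meets $W$ exactly in the cocore disc. Then $\pi_1(Z)=\Z$, and the intersection form of $Z$ is $Q_X$ plus $g$ hyperbolic planes. If the $\Lambda$-valued form of $Z$ is extended from $\Z$, then $\Sigma$ is topologically isotopic to the unknotted surface.
\end{lemma}

\begin{proof}
The boundaries of the cocores are commutators in $\pi_1(E)$, so $\pi_1(Z)=\Z$. Let $R_i\subset W$ be the product of $S^1$ with the $i$th core circle of $H$. Then $R_i\cdot R_j=0$, and we may orient so that $R_i\cdot R_j^*=\delta_{ij}$. After adding multiples of the $R_j$ to the classes $R_i^*$, the pairs $R_i,R_i^*$ span orthogonal hyperbolic planes. The image of $H_2(E)$ in $H_2(Z)$ is the annihilator of the $R_i$, and $H_2(E)$ modulo its radical is $Q_X$. So the orthogonal complement of these planes is $Q_X$.

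The preimage of $W$ in the universal cover is $\mathbb{R}\times H$, so $H_*(W,\partial W;\Lambda)$ is $\Lambda$-torsion. Since $H_2(E;\Lambda)$ is free \cite{CP}, it injects into $H_2(Z;\Lambda)$. Its image is the kernel of the map to $H_2(W,\partial W;\Lambda)=\Z^g$. This map projects a cycle to $Z$ and records its intersection numbers with the $R_i$.

If the form of $Z$ is extended, we may identify $H_2(Z;\Lambda)$ with $H_2(Z)\otimes\Lambda$, compatibly with the projection. The kernel is then spanned by $Q_X\otimes\Lambda$ and the classes $R_i$, $(t-1)R_i^*$. So the form of $E$ is
\[
(Q_X\otimes\Lambda)\oplus\begin{pmatrix}0&t-1\\t^{-1}-1&0\end{pmatrix}^{\oplus g},
\]
which is the form of the unknotted surface \cite{CP}. After composing with an isometry of $Q_X$, Theorem \ref{t:CP} applies.
\end{proof}

\section{Smooth invariants of null-homologous surfaces}\label{s:invariants}

We use Seiberg--Witten invariants only for zero-dimensional moduli spaces and closed manifolds with $b^+>1$. A \emph{monopole class} is the first Chern class of a \spinc structure whose Seiberg--Witten equations have a solution for every metric. Basic classes are monopole classes. A monopole class $c$ satisfies the adjunction inequality
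\[
|c\cdot B|\leq2h-2
\]
for every embedded square-zero surface $B$ of genus $h\geq1$ \cite{Kr}. We also use the standard fact that a square-zero sphere of infinite order in homology forces the Seiberg--Witten invariant to vanish.

Let $C$ be a compact 4-manifold with boundary $T^3$ and $b^+(C)>1$. Let $M_n$ be the filling by $T^2\times D^2$ that kills $\lambda+n\mu$, and $M_\infty$ the one that kills $\mu$. For a \spinc structure $\mathfrak t$ on $C$ that is trivial on the boundary, let $\Phi_n(\mathfrak t)$ be the sum of the invariants of its extensions to $M_n$. With suitable homology orientations, the formula of Morgan, Mrowka and Szab\'o \cite{MMS} reads
\begin{equation}\label{e:MMS}
\Phi_n(\mathfrak t)=\Phi_0(\mathfrak t)+n\,\Phi_\infty(\mathfrak t).
\end{equation}

\begin{definition}
Let $E$ be the exterior of a null-homologous surface in a closed, simply connected, indefinite 4-manifold $X$. Consider all closed oriented $M\supset E$ with $b^+(M)>1$. Let $\mathcal M(E)\subset\operatorname{Hom}(H_2(E),\Z)$ be the set of restrictions of their monopole classes. For $\kappa\in\mathcal M(E)$, let $S(M,\kappa)$ be the sum of the invariants of all \spinc structures on $M$ whose first Chern class restricts to $\kappa$. Put
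\[
\delta(E)=\max_{\kappa\in\mathcal M(E)}\ \gcd_{M\supset E}\,S(M,\kappa),
\]
with $\delta(E)=0$ if $\mathcal M(E)$ is empty.
\end{definition}

The group $H_2(E)$ is an extension of the indefinite unimodular form $Q_X$ by a radical, so it is rationally spanned by square-zero surfaces. By adjunction, $\mathcal M(E)$ is finite. Hence $|\mathcal M(E)|$ and $\delta(E)$ are integers, invariant under orientation-preserving diffeomorphisms. If either is unbounded on a sequence of surfaces in $X$, then infinitely many of the surfaces are pairwise inequivalent. This remains true if we allow all diffeomorphisms, since that merges oriented classes at most in pairs.

The following definition collects what is needed to make $\delta$ unbounded.

\begin{definition}
Let $X$ be closed, simply connected and indefinite, with $b^+(X)+g\geq2$. A \emph{genus $g$ model} for $X$ consists of a closed 4-manifold $Z_\infty$, an embedded $W=S^1\times H$ with $H$ of genus $g$, and a framed torus $T\subset Z_\infty\setminus W$ with a curve $\lambda$. Write $Z_n$ for the result of $n$-surgery on $T$ along $\lambda$, and $E_n=Z_n\setminus\operatorname{int}W$. We require:
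\begin{enumerate}
\item[(M1)] For $n\geq1$, $\pi_1(E_n)\cong\Z$ is generated by the $S^1$ factor, and $(Z_n)_W\cong X$.
\item[(M2)] There are square-zero tori $R_i^*\subset Z_\infty\setminus T$ as in Lemma \ref{l:top}.
\item[(M3)] The curve $\lambda$ has infinite order in $H_1(Z_\infty)$. If $b^+(X)=1$, it also has infinite order in $H_1(Z_\infty,W)$.
\item[(M4)] There is a square-zero surface $B\subset Z_\infty\setminus(W\cup T)$ of genus $h\geq2$ whose class is represented in $E_0$ by a surface of genus $h-1$, and $Z_1$ has a basic class $c$ with $c\cdot B=2h-2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:delta}
In a model, $\delta(E_n)\geq n$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Let $M\supset E_n$ be closed with $b^+(M)>1$, and let $C\subset M$ be the exterior of the core torus of the surgery. By (M3), the meridian $\lambda+n\mu$ of the core has infinite order in the first homology of its complement in $Z_n$. So the core pairs trivially with $H_2(Z_n)$, and hence with $H_2(E_n)$. Thus $b^+(C)\geq b^+(X)$. If $b^+(X)=1$, the second part of (M3) shows in the same way that the core pairs trivially with $H_2(M)$. In both cases $b^+(C)>1$.

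Suppose that $c_1(\mathfrak t)\cdot B=2h-2$. Then $\Phi_0(\mathfrak t)=0$ by (M4) and adjunction, so
\begin{equation}\label{e:div}
\Phi_n(\mathfrak t)=n\,\Phi_\infty(\mathfrak t).
\end{equation}
The extensions of $\mathfrak t$ to $M$ differ by multiples of the core, so they agree on $H_2(E_n)$. Therefore, if $\kappa(B)=2h-2$, then $S(M,\kappa)$ is a sum of terms \eqref{e:div} and is divisible by $n$.

It remains to find one such sum that is not zero. The group $H_2(Z_n)$ is generated by $H_2(E_n)$ and the tori $R_i^*$, on which basic classes vanish. So a basic class of $Z_n$ is determined by its restriction to $H_2(E_n)$. Take $M=Z_n$, and let $\mathfrak t$ be the restriction of the class $c$ in (M4). Then $\Phi_1(\mathfrak t)=SW_{Z_1}(c)\neq0$, so $\Phi_n(\mathfrak t)\neq0$ by \eqref{e:div}. Hence $Z_n$ has a basic class $c_n$ with $c_n\cdot B=2h-2$. For its restriction $\kappa$ we have $S(Z_n,\kappa)=SW_{Z_n}(c_n)\neq0$.
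\end{proof}

\begin{lemma}\label{l:drop}
A genus $g$ model for $X$ gives a genus $g$ model for $X\#\CPb$. If $g\geq1$, it also gives a genus $g-1$ model for $X\#S^2\times S^2$, with the same manifolds $Z_n$.
\end{lemma}

\begin{proof}
For the first claim, blow up. For the second, delete a 1-handle from $H$ to get $W_0\subset W$. The exterior grows, its fundamental group is unchanged, and (M2)--(M4) persist. The manifold $(Z_n)_{W_0}$ is obtained from $X$ by surgery on a loop, so it is the sum of $X$ with an $S^2$-bundle over $S^2$. The new sphere $S_i$ and the torus $R_i^*$ span a hyperbolic plane, so the bundle is trivial if $X$ is spin. If $X$ is not spin, the two sums are diffeomorphic.
\end{proof}

\section{Two families of models, and the proof of Theorem \ref{t:main}}

\begin{proposition}\label{p:nucleus}
Let $X$ be as in Theorem \ref{t:main}(a), with nucleus $N$. For each $k\geq1$ there is a genus $2k+1$ model for $X$, with $X\setminus N\subset E_1$. Each basic class $K$ of $X$ agrees on $H_2(X\setminus N)$ with a basic class of $Z_1$, whose invariant is odd if $SW_X(K)$ is odd.
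\end{proposition}

\begin{proof}
\emph{Construction.} Let $\Delta\times T^2\subset N$ lie over a disc of regular values. Let $f\subset T^2$ be a punctured torus missing the section. It contains two vanishing cycles $x,y$ that meet once. Let $T_1$ be a fiber over $\Delta$. Let $T_2$ be obtained from a second such fiber and the section by resolving their intersection. These tori have square zero and meet once.

The complement of $T_1\cup T_2$ is simply connected. Indeed, a fiber over $\partial\Delta$ is dual to $T_2$, a parallel copy of $T_2$ is dual to $T_1$, and both contain a copy of $y$, which is killed by a thimble.

Replace $T_2\times D^2$ by $T_2\times G'$, where $G'$ has genus $k$ and one boundary component, and call the result $X_1$. The torus $T_1$ becomes a square-zero surface $F$ of genus $k+1$. Add a handle along $F$ to get $Z_*$. Choose both framings to be the product framing over $f$. Then $Z_*$ contains $f\times G$, where $G$ is $\Delta$ with two discs replaced by $T_0$ and $G'$.

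Number the handles of $G$ from $0$ to $k$, with $T_0$ first. Let $u_j,v_j$ be the standard curves on handle $j$, with $v_0=v$ and $u_0$ parallel to $u$. For $1\leq j\leq k$, let $w_j$ be the band sum of a parallel copy of $u_{j-1}$ with $v_j$, along a band running directly from one handle to the next. We take $w_1$ disjoint from $u$, and $w_j\subset G'$ for $j\geq2$. The curves $v$, $u_j$, $w_j$ meet in the pattern of a tree and form a basis of $H_1(G)$. So their complement is connected, and each of them, say $\alpha$, is crossed once by a curve $\alpha^*$ that misses the others.

Let $x\times J\subset f$ be an annular neighborhood of $x$, with $J$ an arc of $y$. For
\begin{equation}\label{e:order}
\alpha=w_1,\ u_0,\ u_1,\ w_2,\ u_2,\ \dots,\ w_k,\ u_k
\end{equation}
place the tori $x\times\alpha$ at increasing levels of $J$, and do surgery on $x\times\alpha$ along $\alpha$. The coefficient is $1$ for $u_0,\dots,u_{k-1}$, and $\pm1$ for the $w_j$, with signs chosen below. The last torus is $T$, with $\lambda=u_k$ and coefficient $n$. Finally let $W=W(\Gamma)$, where $\Gamma$ is a spine of $F_0=F\setminus(x\times\operatorname{int}J)$. It is a wedge of $2k+1$ circles. The 3-manifold $F\times u$ misses the surgery tori, so the tori $\gamma^*\times u$, for the circles $\gamma\subset\Gamma$, satisfy (M2).

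\emph{The fundamental group.} The torus $y\times\alpha^*$ is dual to $x\times\alpha$, and its curve $y$ can be moved to $\partial G$, where it is null-homotopic. By (F1), the meridians of the surgery tori and the surgery curves die in $E_n$. Then $\pt\times u$ dies, and the tori $\gamma^*\times u$ kill the meridians of $W$. Since $X\setminus(T_1\cup T_2)$ is simply connected, $\pi_1(G)$ generates $\pi_1(Z_*)$, and $H_1(Z_*)=H_1(G)$. By (F2), $\pi_1(E_n)$ is infinite cyclic on $v$. Also $H_1(Z_\infty)$ is free on $v$ and $u_k$, which gives (M3).

\emph{The ambient manifold.} Let $Y$ be $J\times T_0$ with 2-handles attached along $\partial J\times v$. This is a punctured $S^1\times S^2$, in which the parallel copies of $u$ are circles $S^1\times\pt$ with the product framing. So $m$-surgery on one copy turns $Y$ into the ball $J\times D^2$. It turns a second copy into an unknot whose product framing differs from its Seifert framing by $\pm m$. A band sum of the second copy with a curve outside $Y$, along a band that enters $Y$ once, is then isotopic to that curve, with framing changed by $\pm m$.

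We may take $\nu\Gamma=F_0$. Round surgery on $W$ then turns $F\times T_0$ into $(F_0\times D^2)\cup(x\times Y)$. The surgery on $x\times u_0$ turns this into $F\times D^2$, and so we recover $X_1$. In the process $w_1$ becomes $v_1$, with framing changed by $\pm1$. Choose the coefficient of $w_1$ so that it becomes $0$-surgery on $v_1$.

The remaining surgeries are the product of $x$ with Dehn surgeries in $S^1\times G'$, where $T_2=x\times S^1$. The $0$-surgery on $v_1$ turns the product of $S^1$ with handle $1$ into a copy of $Y$ together with $I\times D^2$. The surgery on $u_1$ turns this into $S^1\times D^2$, and turns $w_2$ into $v_2$ with framing changed by $\pm1$. Continue in this way. The last step works for any coefficient $n$ on $u_k$. We end with $T_2\times D^2$, relative to the boundary, so $(Z_n)_W\cong X$. This proves (M1).

\emph{Basic classes.} By the gluing formula along $T^3$ \cite{Ta2},
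\[
SW_{X_1}=\pm SW_X\cdot(e^{T_2}-e^{-T_2})^{2k}.
\]
Basic classes of $X$ vanish on $T_1$ and $T_2$. So $K_1=K+2kT_2$ has invariant $\pm SW_X(K)$, and $K_1\cdot F=2k$.

This is the extremal value for $F$, so the product formula \cite[Theorem 3.1]{MST} applies to $Z_*=X_1\#_F(F\times T^2)$. It equates, up to sign, a sum of invariants of classes on $Z_*$ that agree with $K_1$ off $F$ with
\[
\sum_i SW_{X_1}(K_1+2iF)\,SW_{F\times T^2}(K_{F\times T^2}-2iF).
\]
By adjunction for the torus factor, only $i=0$ contributes. So $Z_*$ has a basic class $c$ that agrees with $K$ on $H_2(X\setminus N)$ and has $c\cdot F=2k$. Its invariant can be taken odd if $SW_X(K)$ is odd.

Now do the surgeries in the order \eqref{e:order}, with $n=1$, applying \eqref{e:MMS} at each step to the restriction $\mathfrak t$ of the current class $c$. All the manifolds contain $X\setminus N$, so they have $b^+>1$. Adjunction for $y\times\alpha^*$ shows that $\Phi_\infty(\mathfrak t)=SW(c)$. We claim that $\Phi_0(\mathfrak t)=0$.

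For $\alpha=w_1$ or $u_0$, take the product of $y$ with a parallel copy of $\alpha$. This torus misses the earlier surgery tori, and after $0$-surgery it compresses to a square-zero sphere. The sphere is essential, since it meets a torus $x\times\alpha^*$ at an unused level once.

Every other $\alpha$ lies in $G'$. Let $B$ be a parallel copy of $F$ that misses $W$ and the surgery tori. It contains $\{z\}\times G'$ for a point $z\in T_2$. Join $z$ to the level of $\alpha$ by an arc in $T_2$ that avoids the lower levels. The product of this arc with $\alpha$, capped off in the $0$-surgery, is a framed compressing disc for $B$ disjoint from $W$. So $B$ is homologous to a surface of genus $k$, and adjunction excludes $c\cdot B=2k$.

This proves the claim. Thus $\Phi_{\pm1}(\mathfrak t)=\pm SW(c)$ at every step, which gives the required basic class of $Z_1$. The last step also verifies (M4).
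\end{proof}

\begin{proposition}\label{p:rational}
For each $a\geq1$ there is a genus $2a-1$ model for $\CP\#2\CPb$. For $a=1$, the $\Lambda$-valued form of $Z_n$ is extended from $\Z$.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $A$ be a closed surface of genus $a$. Let $\Delta\subset A$ be the coordinate disc $\{|s|\leq2\}$, and $C_j,D_j$ a standard basis of curves outside it. Give $T^2$ angular coordinates $(\phi,\psi)$, and put $t_0=(0,0)$. In $A\times T^2$, with a product symplectic form, the symplectic torus
\[
L=\{(e^{i\theta},\phi,2\theta)\}\subset\Delta\times T^2
\]
meets $A\times\{t_0\}$ positively at $\theta=0$ and at $\theta=\pi$. Resolve the first point and blow up the second. This gives a symplectic surface $F$ of genus $a+1$ and square zero in $Y=(A\times T^2)\#\CPb$. Add a handle along $F$, using the product framing over $A\setminus\Delta$. The result $Z_*$ is symplectic \cite{Go2}.

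Let $Q',Q''\subset T^2$ be two circles on which $\phi$ is constant, away from $t_0$. On $L$ take $P=\{\theta=\pi/2\}$ and $Q=\{\phi=\pi\}$, so that $P,Q,C_j,D_j$ is a standard basis of curves on $F$. Let $u',u''$ be parallel copies of $u$. We do surgery on the following disjoint Lagrangian tori.
\[
\begin{array}{ll}
\text{in }Y\setminus\nu F &\text{in }F\times T_0\\[3pt]
(1)\ C_1\times Q'\text{ along }C_1 &(4)\ D_1\times u'\text{ along }D_1\\
(2)\ D_1\times Q''\text{ along }Q'' &(5)\ P\times u'\text{ along }P\\
(3)\ C_j\times Q'\text{ along }C_j,\ \ D_j\times Q''\text{ along }D_j\ \ (j\geq2)\quad &(6)\ Q\times u''\text{ along }u''
\end{array}
\]
The last torus is $T$, with coefficient $n$. All other coefficients are $1$. Take the wedge $\Gamma_F$ dual to the basis of curves on $F$. Let $\Gamma$ consist of its $2a-1$ circles that miss $D_1$, $P$ and $Q$, and put $W=W(\Gamma)$.

The tori $\gamma^*\times u$ satisfy (M2). The group $H_1(Z_\infty)$ is free on $u$ and $v$, and the circles of $\Gamma$ vanish in it. This gives (M3).

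For (M4), take a torus $\{s\}\times T^2$ with $s$ outside $\Delta$, $\nu\Gamma$ and the curves $C_j,D_j$. It meets $F$ once, so it becomes a square-zero symplectic surface $B\subset Z_*$ of genus two. The manifold $Z_1$ is symplectic, so its canonical class is a basic class \cite{Ta1}, and this class takes the value $2$ on $B$. In $E_0$ the surface $B$ compresses along a copy of $u$, using an arc in $F\setminus\nu\Gamma$ that runs to $Q$.

\emph{The ambient manifold.} Apply Lemma \ref{l:remove}(b) to $F\times T_0$. It shows that $(Z_n)_W$ is obtained from $Y$ by the surgeries (1)--(3) and by surgery on the loops $D_1\times\{t_0\}$ and $P$. The framings of these loops, and of those below, do not matter. Indeed, dragging a loop across the exceptional sphere changes its framing.

Now let $T_0$ be $T^2$ minus a small disc about $t_0$. The loop $P$ is the product of a point of $A$ with a $\phi$-circle, so surgery on it is a round surgery in $A\times T_0$ for which the wedge is a point. Apply Lemma \ref{l:remove}(b) again, to the tori (1)--(3). We get $(A\times S^2)\#\CPb$ surgered along all the loops $C_j,D_j$. Finally apply Lemma \ref{l:remove}(a), with $F=S^2$, to each handle of $A$. The result is $(S^2\times S^2)\#\CPb=\CP\#2\CPb$.

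\emph{The fundamental group.} Fix a small $\varepsilon>0$, much larger than the resolution and the width of $\nu F$. Take the base point $z=(1+\varepsilon,\varepsilon,\varepsilon)$. It lies in a ball $O$ about the resolved point in which $F$ is an annulus, and $\pi_1(O\setminus F)$ is generated by a meridian $\mu$ of $F$.

Let $p$ and $q$ be the $\phi$-circle and the $\psi$-circle through $z$. Let $d$ be a loop at $z$ in the $A$ direction that stays outside the unit disc, crosses $C_1$ once, and misses the other $C_j,D_j$. There are corresponding loops on $F$, based in $O$: the circles $\{\theta=\varepsilon/2\}$ and $\{\phi=\varepsilon\}$ on $L$, and the copy of $d$ in $A\times\{t_0\}$. Let $\bar p,\bar q,\bar d$ be their copies in $F\times\{*\}$, with $*\in\partial T_0$, joined to $z$ inside $O$.

These three loops commute with $\mu$. The loops $\bar p$ and $\bar d$ differ from $p$ and $d$ by powers of $\mu$. The solid torus $\Delta\times\{\phi=\varepsilon\}$ meets $F$ in the closed 2-braid with one crossing. The group of the braid complement is generated by $q$ and $\mu$, so $\bar q\in\langle q,\mu\rangle$.

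Let $v'$ be a loop at $*$, parallel to $v$ and disjoint from $\nu v$, that crosses $u'$ before $u''$. The tori $d\times q$ and $\bar d\times v'$ miss $W$ and the surgery tori. So $d$ commutes with $q$ and $\mu$, and it follows that $\bar d$ commutes with both $\bar q$ and $v'$.

The torus $\bar q\times v'$ is dual to (5). Base the meridian and the surgery curve of (5) by following $\bar q$ to $P$ and then $v'$ to $u'$. The meridian is then a commutator of $\bar q^{\pm1}$ and $v'^{\pm1}$. The surgery curve slides back along $v'$, without crossing $u''$, and then along $\bar q$ to $\bar p$. So in $\pi_1(E_n)$,
\begin{equation}\label{e:p}
\bar p\text{ is a commutator of }\bar q^{\pm1}\text{ and }v'^{\pm1}.
\end{equation}
Hence $\bar d$ commutes with $\bar p$, and $[d,p]=1$. The torus $d\times p$ is dual to (1), so the meridian of (1) dies, and with it $C_1$.

The rest follows from (F1). In each dual torus we use parallel copies of the curves.
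\begin{itemize}
\item The torus $C_1\times p$ is dual to (2). So $q=1$.
\item The torus $p\times q$ meets $F$ once. So $\mu=1$ and $\bar q=1$. By \eqref{e:p}, the meridian of (5) dies and $\bar p=p=1$.
\item The tori $D_j\times p$ and $C_j\times p$ are dual to the tori (3).
\item The torus $C_1\times v'$ is dual to (4). So $D_1$ dies.
\item The torus $\bar p\times v'$ is dual to (6). So $u$ dies.
\item The tori $\gamma^*\times u$ kill the meridians of $W$.
\end{itemize}
The quotient of $\pi_1(Z_*)$ by $\mu$ is generated by $\pi_1(Y)$, $u$ and $v$, and the surgery curves kill $\pi_1(Y)$ and $u$. By (F2), $\pi_1(E_n)$ is infinite cyclic on $v$. This proves (M1).

\emph{The case $a=1$.} Here $b_2(Z_n)=5$. Consider $T'=C_1\times u$ and $F'=F\times\{*'\}$, where $*'$ is an interior point of $T_0$ off all the curves used. These are disjoint square-zero surfaces that lift to the universal cover. So their lifts $e_1,e_2\in H_2(Z_n;\Lambda)$ span an isotropic submodule.

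Let $C=Z_n\setminus(T'\cup F')$, and let $\Pi$ be the kernel of $\pi_1(C)\to\pi_1(Z_n)=\Z$. It is normally generated by the meridians of $T'$ and $F'$. In $\pi_1(C)/[\Pi,\Pi]$ the relation $[d,p]=1$ is automatic. The proof of \eqref{e:p} and the first five steps above do not meet $T'\cup F'$. So $D_1$, $u$ and $\mu$ die in this quotient. The torus $D_1\times v'$ then kills the meridian of $T'$, and the surface $\pt\times T_0$ kills that of $F'$. Hence $H_1(C;\Lambda)=0$.

The exact sequence of $(Z_n,C)$ now gives classes $f_1,f_2$ dual to $e_1,e_2$. By adding $\Lambda$-multiples of the $e_j$ we can make the pairings among the $f_i$ integers, since a symmetric Laurent polynomial has the form $m+b+\bar b$ with $m\in\Z$. These four classes span a unimodular summand that is extended from $\Z$. Its orthogonal complement is unimodular of rank one, so it is $\langle\pm1\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
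Proposition \ref{p:nucleus} or \ref{p:rational} gives a genus $g+j$ model for $X$. By Lemma \ref{l:drop} we get a genus $g$ model for $X\#j(S^2\times S^2)\#l\CPb$, and hence surfaces $\Sigma_n$ with exteriors $E_n$.

If $g+j\geq3$, then $b_2(Z_n)-|\sigma(Z_n)|\geq2(g+j)\geq6$, so the form of $Z_n$ is extended by Theorem \ref{t:HT}. If $g+j=1$, it is extended by Proposition \ref{p:rational}. By Lemma \ref{l:top}, each $\Sigma_n$ is topologically isotopic to the unknotted surface. By Proposition \ref{p:delta}, $\delta(E_n)\to\infty$, so a subsequence is an exotic family.
\end{proof}

\section{Connected sums, and the proof of Theorem \ref{t:stable}}

Call a closed 4-manifold \emph{admissible} if $b^+>1$, $b_1\leq1$ and $b^+-b_1\equiv3\pmod4$. Suppose that each of two or three admissible manifolds carries a class with odd Seiberg--Witten invariant. Then the sum of these classes has non-zero Bauer--Furuta invariant on the connected sum, and so is a monopole class. This is due to Bauer \cite{Ba} for $b_1=0$, and to Ishida and Sasahira \cite[Theorem A]{IS} in general. Their condition on cup products of classes in $H^1$ is vacuous when $b_1\leq1$.

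\begin{proposition}\label{p:sum}
Let $V$ be a simply connected admissible symplectic 4-manifold, or a connected sum of two such. Suppose that $j\geq1$ and that $g+j\geq3$ is odd. If $g=0$, suppose also that $j\equiv1\pmod4$. Then $K3\#j(S^2\times S^2)\#V$ contains an exotic family of genus $g$.
\end{proposition}

\begin{proof}
The K3 surface contains disjoint nuclei $N$ and $N'$ \cite{GM}. Let $X_r$ be the result of knot surgery on a fiber of $N'$, using the $(2,2r+1)$ torus knot. It has $2r+1$ basic classes with invariant $\pm1$, which are distinct on $H_2(X_r\setminus N)$ \cite{FSknot}. Moreover $X_r\#S^2\times S^2\cong K3\#S^2\times S^2$ \cite{Au,Bay}.

Apply Proposition \ref{p:nucleus} to $X_r$ in genus $g+j$, and then Lemma \ref{l:drop} $j$ times. We get a genus $g$ surface in $K3\#j(S^2\times S^2)$, with exterior $E=Z_1\setminus\operatorname{int}W$. The manifold $Z_1$ has $2r+1$ classes with odd invariant that are distinct on $H_2(E)$, and $b^+(Z_1)-b_1(Z_1)=g+j+2$.

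If $g+j\equiv1\pmod4$, then $M=Z_1$ is admissible. Otherwise $g\geq1$, and we let $M$ be the fiber sum of $Z_1$ with the elliptic surface $E(1)$ along a torus $R_1\subset W$ as in Lemma \ref{l:top}. This raises $b^+-b_1$ by two, so $M$ is admissible, and $M$ still contains $E$. After summing over classes that differ by rim tori, the fiber sum multiplies the invariant by $\pm(e^{R_1}-e^{-R_1})$ \cite{Ta2}. No terms cancel, because the basic classes of $Z_1$ vanish on $R_1^*$. So in both cases $M$ has $2r+1$ classes with odd invariant that are distinct on $H_2(E)$.

The canonical classes of the summands of $V$ have odd invariant \cite{Ta1}. Therefore $M\#V$ has $2r+1$ monopole classes with distinct restrictions, and $|\mathcal M(E\#V)|\geq2r+1$. Now $E\#V$ is the exterior of our surface in $K3\#j(S^2\times S^2)\#V$. This surface is topologically unknotted, by Lemma \ref{l:top} and Theorem \ref{t:HT} applied to $Z_1\#V$. Let $r\to\infty$.
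\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Park \cite{Pa} showed that all but finitely many pairs $(\chi_h,c_1^2)$ with $0\leq c_1^2\leq8.76\chi_h$ and $c_1^2\equiv8\chi_h\pmod{16}$ are realized by simply connected spin symplectic 4-manifolds. Taking $\chi_h$ large and even gives admissible examples of every signature divisible by $16$. Their blow-ups are admissible non-spin examples of every signature.

Choose such a manifold $V_1$ with $\sigma(V_1)=\sigma(X)+16$, spin exactly when $X$ is spin. Choose a spin one $V_2$ with $\sigma(V_2)=0$. Then $X$, $K3\#V_1$ and $K3\#V_1\#V_2$ have the same signature and type. By Wall's theorem \cite{Wa}, for all large $k$,
\[
X\#k(S^2\times S^2)\cong K3\#j(S^2\times S^2)\#V_1\cong K3\#j'(S^2\times S^2)\#V_1\#V_2
\]
with $j,j'\geq3$. The difference $j-j'=b^+(V_2)$ is odd. So for each $g\geq1$ one of $g+j$ and $g+j'$ is odd, and Proposition \ref{p:sum} applies.

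Finally, $b^+(X)+k\equiv j+2\equiv j'+1\pmod4$. If this number is $3$ or $2$ modulo $4$, then $j$ or $j'$ respectively is $1$ modulo $4$, and Proposition \ref{p:sum} applies with $g=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on small 4-manifolds with odd signatures}, Invent. Math. 181 (2010).

\bibitem{Au} D. Auckly, \emph{Families of four-dimensional manifolds that become mutually diffeomorphic after one stabilization}, Topology Appl. 127 (2003).

\bibitem{ADK} D. Auroux, S. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003).

\bibitem{BK} S. Baldridge and P. Kirk, \emph{Constructions of small symplectic 4-manifolds using Luttinger surgery}, J. Differential Geom. 82 (2009).

\bibitem{Ba} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004).

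\bibitem{Bay} R. \.I. Baykur, \emph{Dissolving knot surgered elliptic surfaces}, J. Knot Theory Ramifications 27 (2018).

\bibitem{BS1} R. \.I. Baykur and N. Sunukjian, \emph{Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. 6 (2013).

\bibitem{BS2} R. \.I. Baykur and N. Sunukjian, \emph{Knotted surfaces in 4-manifolds and stabilizations}, J. Topol. 9 (2016).

\bibitem{CP} A. Conway and M. Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. 27 (2023); arXiv:2009.13461.

\bibitem{FSsurf} R. Fintushel and R. Stern, \emph{Surfaces in 4-manifolds}, Math. Res. Lett. 4 (1997).

\bibitem{FSknot} R. Fintushel and R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998).

\bibitem{FSlag} R. Fintushel and R. Stern, \emph{Invariants for Lagrangian tori}, Geom. Topol. 8 (2004).

\bibitem{FSpin} R. Fintushel and R. Stern, \emph{Pinwheels and nullhomologous surgery on 4-manifolds with $b^+=1$}, Algebr. Geom. Topol. 11 (2011).

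\bibitem{Go} R. Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. 34 (1991).

\bibitem{Go2} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem{GM} R. Gompf and T. Mrowka, \emph{Irreducible 4-manifolds need not be complex}, Ann. of Math. 138 (1993).

\bibitem{HT} I. Hambleton and P. Teichner, \emph{A non-extended hermitian form over $\Z[\Z]$}, Manuscripta Math. 93 (1997).

\bibitem{Ha} K. Hayden, \emph{Exotically knotted disks and complex curves}, arXiv:2003.13681.

\bibitem{HS} N. Hoffman and N. Sunukjian, \emph{Null-homologous exotic surfaces in 4-manifolds}, arXiv:1310.1838.

\bibitem{IS} M. Ishida and H. Sasahira, \emph{Stable cohomotopy Seiberg--Witten invariants of connected sums of four-manifolds with positive first Betti number, I: non-vanishing theorem}, Internat. J. Math. 26 (2015); arXiv:0804.3452.

\bibitem{JMZ} A. Juh\'asz, M. Miller and I. Zemke, \emph{Transverse invariants and exotic surfaces in the 4-ball}, Geom. Topol. 25 (2021).

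\bibitem{Kr} P. Kronheimer, \emph{Minimal genus in $S^1\times M^3$}, Invent. Math. 135 (1999).

\bibitem{MMS} J. Morgan, T. Mrowka and Z. Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997).

\bibitem{MST} J. Morgan, Z. Szab\'o and C. Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. 44 (1996).

\bibitem{OAI} OpenAI, \emph{A smoothly knotted two-sphere with infinite cyclic knot group}, preprint (2026), as cited in arXiv:2607.15062.

\bibitem{Pa} J. Park, \emph{The geography of spin symplectic 4-manifolds}, Math. Z. 240 (2002).

\bibitem{Su} N. Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015).

\bibitem{Ta1} C. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).

\bibitem{Ta2} C. Taubes, \emph{The Seiberg--Witten invariants and 4-manifolds with essential tori}, Geom. Topol. 5 (2001).

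\bibitem{To} R. Torres, \emph{Smoothly knotted and topologically unknotted nullhomologous surfaces in 4-manifolds}, Ann. Inst. Fourier (2025); arXiv:2005.11696.

\bibitem{Wa} C. T. C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. 39 (1964).

\end{thebibliography}

\end{document}
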